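\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:standard}}
\newtheorem*{introC}{Theorem \ref{thm:examples}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title{Disjoint Triples of Shadows and 2-Knots of Bridge Number Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bridge trisection has a disjoint triple if one can choose a shadow from each of its three tangles so that any two are disjoint or equal. This condition is weaker than weak reducibility, and every twist-spun 2-bridge knot has a 4-bridge trisection satisfying it. We show that a 2-knot with such a 4-bridge trisection belongs to one of four families. As a consequence, it is smoothly unknotted if its group is cyclic. The same method shows that a homotopy 4-sphere is standard if it has a genus-three trisection with a disjoint triple. We also construct infinitely many 2-knots of bridge number four that are neither ribbon nor deform-spun.
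\end{abstract}

\section{Introduction}

A \emph{trisection} \cite{GK} encodes a closed smooth 4-manifold by three handlebodies with a common boundary. A \emph{bridge trisection} \cite{MZ} encodes a surface in $S^4$ by three trivial tangles with common endpoints. One hopes that 3-manifold topology can then classify the simplest 4-manifolds and knotted surfaces. This has been done in genus at most two \cite{MZ2} and for at most three bridges \cite{MZ}. The next cases, genus three and four bridges, are open. They are related by double branched covers, and four is the least bridge number at which a surface can be knotted. Meier \cite{Me} has conjectured a list of the manifolds of genus three. The 2-knots of bridge number four in the literature are, as far as we know, ribbon knots of fusion number one and twist-spun 2-bridge knots.

Recent progress comes from adapting the weak reducibility of Casson and Gordon \cite{CG}. Aranda and Zupan \cite{AZ} proved Meier's conjecture for weakly reducible trisections. They also proved it when there are three disjoint compressing curves, one for each handlebody, that are \emph{homologically dependent}. Lewis-Monkman \cite{LM} showed that the knotted surfaces with weakly reducible 4-bridge trisections are the ribbon 2-knots of fusion number one. That theorem leaves out every non-ribbon 2-knot, beginning with the 2-twist-spun trefoil.

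Weak reducibility requires two of the tangles to share a shadow. We drop this requirement. A \emph{disjoint triple} is a choice of one shadow from each tangle such that any two are disjoint or equal. Three disjoint shadows in a 4-bridge trisection lift to homologically \emph{independent} curves, so this is the case not treated in \cite{AZ}.

\begin{introA}
Let $K$ be a 2-knot that has a 4-bridge trisection with a disjoint triple. Then one of the following holds.
\begin{enumerate}
\item $K$ is ribbon, with fusion number at most one.
\item $K$ is a deform-spun 2-bridge knot.
\item $K$ is the union of two one-band ribbon disks for a non-trivial 2-bridge knot.
\item $K$ is the union of two one-band ribbon disks for $T(2,n)\#K(nm^2,nma+1)$, up to mirroring the summands, where $m,n\geq 3$ are odd and $\gcd(a,m)=1$.
\end{enumerate}
\end{introA}

The proof untelescopes all three pairs of tangles. Each pair then contains a primitive shadow, and we can choose one whose band cuts $K$ along a sum of two links of bridge number at most two. Dehn surgery theorems identify the two halves. This is enough to rule out exotic unknots, and the same argument rules out exotic 4-spheres.

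\begin{introB}
\textup{(a)} A 2-knot with infinite cyclic group that has a 4-bridge trisection with a disjoint triple is smoothly unknotted.

\textup{(b)} A homotopy 4-sphere that has a genus-three trisection with a disjoint triple is diffeomorphic to $S^4$.
\end{introB}

Running the argument backwards shows that the hypothesis covers the known 2-knots, and family (4) supplies new ones.

\begin{introC}
Every twist-spun 2-bridge knot has a 4-bridge trisection with a disjoint triple. For each odd $n\geq3$, so does a 2-knot $K_n$ with Alexander module $\Z[t^{\pm1}]/(2t-1)(n,t+1)$. The knots $K_n$ are distinct, have bridge number four, and are neither ribbon nor deform-spun from any classical knot.
\end{introC}

These results fall short of a full classification of 4-bridge surfaces. We do not know whether every 4-bridge trisection has a disjoint triple, and we do not claim that every knot in families (2)--(4) has bridge number four. For surfaces other than spheres we obtain only the cross-section in Theorem \ref{thm:cross}.

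\subsection{Organization}
Section 2 fixes notation and states the results we quote. Section 3 contains lemmas on tangles, bands and ribbon disks. Section 4 proves the theorems, and ends with 2-knots that have six critical points but no 4-bridge trisection with a disjoint triple.

\subsection{Tools used}
This paper was prepared by an AI model. The proofs use no computer calculations.

\section{Preliminaries}

Everything is smooth. A bar denotes a mirror image and a tilde denotes a double branched cover. We write $U_n$ for the $n$-component unlink, and $\det L$ for the order of $H_1(\wt L)$, taken to be $0$ if that group is infinite.

\subsection{Splittings in Three Dimensions}

Let $T$ be a tangle in a ball with boundary $\Sigma$. An \emph{arc} in $\Sigma$ joins two endpoints of $T$ and otherwise avoids them. It is a \emph{shadow} of $T$ if it is parallel, in the complement of $T$, to a strand of $T$. We write $T[s]$ for the tangle obtained by adding the arc $s$ to $T$ and pushing it into the ball. It has two fewer endpoints, and it may have a closed component. The arc lifts to a curve $\wt s$, and $\wt{T[s]}$ is $\wt T$ with a 2-handle attached along $\wt s$.

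An arc $s$ is \emph{primitive} for a trivial tangle $T$ if some shadow of $T$ meets $s$ in exactly one point, a common endpoint. In that case $T[s]$ is trivial. Trivial 2-string tangles and links of bridge number at most two are called \emph{rational}. The rational link $K(p,q)$ has double cover $L(p,q)$. A 2-string tangle is rational exactly when its double cover is a solid torus \cite{Lic}, and $U_2$ is the only link with double cover $S^1\times S^2$ \cite{KT}.

For a band $b$ attached to a link $L$, let $L_b$ be the result of band surgery. The same rectangle, regarded as attached to $L_b$, is the \emph{dual} band. If $L=T\cup\ol{T'}$, the \emph{band along} an arc $s$ is $s\times[-1,1]$ in a bicollar of $\Sigma$. Surgery on it gives $T[s]\cup\ol{T'[s]}$. If we first push this band into the ball containing $T$, the surgery changes $T$ to a tangle $T_s$, consisting of $T[s]$ and a new strand parallel to $s$. We define $T_\upsilon$ in the same way for a set $\upsilon$ of disjoint arcs. The set $\upsilon$ is \emph{dual to} a trivial tangle $T$ if its union with some complete system of shadows for $T$ is a disjoint union of embedded arcs.

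\begin{thm}\label{thm:surgery}
Let $\kappa$ be a knot in $S^1\times S^2$ with irreducible exterior $E$.
\begin{enumerate}
\item[(a)] If a surgery on $\kappa$ gives $S^3$, then $E$ is a solid torus \cite{Ga}.
\item[(b)] No integral surgery on $\kappa$ gives $S^1\times S^2$ \textup{(}see \cite{MSZ}\textup{)}.
\item[(c)] If a surgery at distance $n\geq2$ from the meridian has Heegaard genus at most one, then $\kappa$ is an $(m,a)$-torus knot of winding number $m\geq1$. If $m=1$, then $E$ is a solid torus. If $m\geq2$, then the slope is $\pm1/n$ in the framing of the Heegaard torus, and the result is $L(nm^2,nma+1)$ up to orientation and the sign of $a$ \cite{CGLS}, \cite[\S1]{BBL}.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:bands}
Let $L$ be a knot obtained from $U_2$ by surgery on one band.
\begin{enumerate}
\item[(a)] If $L$ is unknotted, then the band is trivial \cite{Sc}.
\item[(b)] If $L$ is composite, then some decomposing sphere misses the band or crosses it in a single arc \cite{EM}.
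\end{enumerate}
\end{thm}

\subsection{Splittings in Four Dimensions}

A bridge trisection is determined by its spine $(T_\al,T_\be,T_\ga)$, a triple of trivial tangles with common boundary whose pairwise unions are unlinks \cite{MZ}. The numbers of components of these unlinks are the \emph{patch numbers}. Their sum, minus the number of bridges, is the Euler characteristic of the surface. Permuting the labels at most mirrors the surface, which affects none of our conclusions.

\begin{definition}
A \emph{disjoint triple} for a bridge trisection consists of shadows $s_\al,s_\be,s_\ga$ of $T_\al,T_\be,T_\ga$, any two of which are disjoint or equal. For a trisection of a closed 4-manifold, we use non-separating curves bounding disks in the three handlebodies. In either setting, the trisection is \emph{weakly reducible} if it has a disjoint triple in which exactly two members are equal.
\end{definition}

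An unlink $U$ with a set of bands $\upsilon$ such that $U_\upsilon$ is an unlink describes a closed surface, with minima $U$, saddles $\upsilon$ and maxima $U_\upsilon$.

\begin{thm}\label{thm:known}\hfill
\begin{enumerate}
\item[(a)] Let $U=T\cup\ol{T'}$ be a bridge splitting of an unlink, let $\upsilon$ be dual to $T'$, and suppose $U_\upsilon$ is an unlink. Then $(T,T',T'_\upsilon)$ is a bridge trisection of the surface described by $(U,\upsilon)$ \cite[\S3]{MZ}.
\item[(b)] If $T\cup\ol{T'}$ is an $n$-bridge splitting of $U_c$, then $T'=T_\upsilon$ for some set $\upsilon$ of $n-c$ arcs dual to $T$ \cite[\S3]{MZ}.
\item[(c)] If an $n$-bridge trisection has a patch number at least $n-1$, then its surface is a split union of unknotted surfaces \cite{MZ,JMMZ}. If a genus-$g$ trisection has a sector of genus at least $g-1$, then it is a connected sum of genus-one trisections \cite{MSZ}.
\item[(d)] A 2-knot with a weakly reducible 4-bridge trisection is ribbon, with fusion number at most one \cite{LM}.
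\item[(e)] A homotopy 4-sphere is standard if it has a genus-three trisection that is weakly reducible or has a homologically dependent disjoint triple \cite{AZ}.
\end{enumerate}
\end{thm}

If $L_b$ is an unlink, let $D(L,b)\subset B^4$ be the surface bounded by $L$ that consists of $b$ and trivial disks for $L_b$. When $L$ is a knot and $L_b=U_2$, this is a \emph{one-band ribbon disk}. Given two such bands, $S(L;b,b')$ denotes the closed surface with lower half $D(L,b)$ and upper half $D(L,b')$.

A 2-knot is \emph{ribbon with fusion number at most one} if it is obtained by adding one tube to an unlink of two spheres. Now let $(B,k)$ be the knotted arc corresponding to a classical knot $J$, and let $g$ be a diffeomorphism of $(B,k)$ fixing $\partial B$. The mapping torus of $g$, together with $(\partial B,\partial k)\times D^2$, is a 2-knot in $S^4$, called a \emph{deform-spin} of $J$ \cite{Lit}. Twist-spins \cite{Ze} are the case in which $g$ rotates a collar of $\partial B$ about $k$.

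We write $A(\cdot)$ for the Alexander module over $\Lambda=\Z[t^{\pm1}]$. The module of a ribbon 2-knot has a square presentation matrix, and therefore has no $\Z$-torsion. The Alexander polynomial of a deform-spun 2-knot is symmetric \cite{BM}.

\section{Technical Lemmas}

We begin by finding primitive shadows. Write $R=(S^1\times D^2)\#(S^1\times S^2)$.

\begin{lemma}\label{lem:prim}
Let $H$ be a genus-two handlebody, and let $H[c]$ be obtained by attaching a 2-handle along a non-separating curve $c$. If $H[c]$ is a solid torus, then $c$ meets some meridian disk once. If $H[c]\cong R$, then $c$ bounds a disk. When $(H,c)$ is the double cover of a trivial 3-string tangle $P$ and an arc $s$, the arc is primitive for $P$ in the first case and is a shadow of $P$ in the second.
\end{lemma}

\begin{proof}
The first assertion is in \cite{Go2}. In the second case $\pi_1H\to\pi_1H[c]$ is a surjection between free groups of rank two. It is therefore injective, and Dehn's lemma applies to $c$.

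Every non-separating curve in a genus-two surface is isotopic to the lift of an arc. Arcs in minimal position lift to curves in minimal position, with one intersection for each common endpoint and two for each crossing. An arc whose lift bounds a disk is a shadow, by the equivariant Dehn lemma \cite{KT}. This gives the last assertion.
\end{proof}

Consider a 4-bridge trisection that has a disjoint triple and is not weakly reducible. The three shadows are then pairwise disjoint, and none is a shadow of a second tangle. Let $\{i,j,k\}=\{\al,\be,\ga\}$. Let $P_i$ be the trivial 3-string tangle obtained from $T_i$ by erasing the strand parallel to $s_i$. Put
\[ M_{ij}=P_i[s_j], \]
and let $L_i$ be the link obtained by closing up the two-ended tangle $P_i[s_j][s_k]$. Push the strands parallel to $s_i$ and $s_j$ through $\Sigma$. This untelescoping isotopy misses the band along $s_k$, and it shows that
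\begin{equation}\label{eq:thin}
T_i\cup\ol{T_j}=M_{ij}\cup\ol{M_{ji}},\qquad (T_i\cup\ol{T_j})_{s_k}=L_i\#\ol{L_j}.
\end{equation}
Moreover, $\wt{L_i}$ is the Dehn filling of $\wt{M_{ij}}$ along $\wt{s_k}$.

Write $j\to i$ if $\wt{M_{ij}}$ is a solid torus. In that case $s_j$ is primitive for $P_i$ by Lemma \ref{lem:prim}. It is also primitive for $T_i$, because a shadow of $P_i$ can be moved off $s_i$ without meeting $s_j$ again. The first step of the next proof is a version of the dichotomy for weak reducing pairs in \cite{AZ,LM}.

\begin{lemma}\label{lem:arrows}
In this situation, suppose all patch numbers are at most two. Then no $\wt{M_{ij}}$ is $R$, and every pair of labels is joined by an arrow. After permuting the labels, $\ga\to\be$ and both $L_\al$ and $L_\be$ are rational links.
\end{lemma}

\begin{proof}
If $\wt{M_{ij}}\cong R$, then $s_j$ is a shadow of $P_i$ and hence of $T_i$, which we have excluded. By \eqref{eq:thin}, $\wt{M_{ij}}\cup\wt{M_{ji}}$ is $S^3$ or $S^1\times S^2$. The common torus therefore compresses to one side, and that side is a solid torus or $R$. So $j\to i$ or $i\to j$.

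Choose one arrow for each pair. If some label is the source of two arrows, call it $\ga$. Otherwise the arrows form a cycle, which we label $\ga\to\be\to\al\to\ga$. In both cases $\ga\to\be$, and each of $\al,\be$ receives an arrow. If $j\to i$, then $L_i$ is a closure of the rational tangle $M_{ij}$, so it is a rational link.
\end{proof}

A primitive shadow can be used as the first saddle of a Morse function.

\begin{lemma}\label{lem:first}
Let $s$ be primitive for a trivial tangle $T$.
\begin{enumerate}
\item[(a)] If $\upsilon'$ is dual to $T[s]$, then after an isotopy of $\upsilon'$ the set $\upsilon=\upsilon'\cup\{s\}$ is dual to $T$. The tangle $T_\upsilon$ consists of $T[s]_{\upsilon'}$ and a strand parallel to $s$.
\item[(b)] If $T\cup\ol{T'}$ is an $n$-bridge splitting of $U_c$ and $s$ is a shadow of $T'$, then the set $\upsilon$ in Theorem \ref{thm:known}(b) can be chosen to contain $s$.
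\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $d$ be a shadow of $T$ meeting $s$ in one endpoint, and let $z$ be the other endpoint of $d$. We recover $T$ from $T[s]$ by sliding the endpoint $z$ to the far end of $d\cup s$ and then inserting a strand parallel to $d$. Take a system of shadows for $T[s]$ to which $\upsilon'$ is dual. The ends of $s$ are not endpoints of $T[s]$, so we may isotope this system, together with $\upsilon'$, until the shadow ending at $z$ has $d\cup s$ as a terminal segment. Deleting $s$ from that shadow leaves a system of shadows for $T$ to which $\upsilon$ is dual. The description of $T_\upsilon$ follows by surgering along $s$ first.

(b) Let $P$ be $T'$ without the strand parallel to $s$. Then $T[s]\cup\ol P$ is an $(n-1)$-bridge splitting of $U_c$. Apply Theorem \ref{thm:known}(b) to it, and then apply (a).
\end{proof}

The next lemma is a partial converse, and it is our source of examples.

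\begin{lemma}\label{lem:build}
Let $L=T'_\al\cup\ol{T'_\be}$ be a 3-bridge splitting with disjoint shadows $s_\al$ of $T'_\al$ and $s_\be$ of $T'_\be$. Let $e$ and $e'$ be arcs, each meeting $s_\be$ only in one common endpoint, and let $b$ and $b'$ be the bands along them. If $L_b$ and $L_{b'}$ are unlinks, then $S(L;b,b')$ has a 4-bridge trisection with a disjoint triple.
\end{lemma}

\begin{proof}
Let $e$ run from $u\in s_\be$ to $v$. Mark points $z_1,z_2$ on $e$, in this order and close to $u$, and let $s_\ga=[z_1,z_2]\subset e$. Form $T_\al$ from $T'_\al$ by sliding the endpoint $u$ along $e$ to $z_2$ and inserting a strand parallel to $[u,z_1]$. Form $T_\be$ from $T'_\be$ by sliding $v$ along $e$ to $z_1$ and inserting a strand parallel to $[z_2,v]$. Then $s_\ga$ is primitive for both tangles, with $T_\al[s_\ga]=T'_\al$ and $T_\be[s_\ga]=T'_\be$.

These moves take place in the strip $e\times[-1,1]$, and undoing them carries the dual of the band along $s_\ga$ to $b$. Hence $T_\al\cup\ol{T_\be}=L_b$. The arc $e'$ is dual to $T'_\be$, since any shadows crossing it can be slid off it over $s_\be$. By Lemma \ref{lem:first}(a) and Theorem \ref{thm:known}(a), the surface $S(L;b,b')$ has a bridge trisection $(T_\al,T_\be,T_\ga)$ in which $s_\ga$ is a shadow of $T_\ga$. Since $s_\al$ misses $[u,z_2]$ and $s_\be$ misses $[z_1,v]$, they are shadows of $T_\al$ and $T_\be$, and both miss $s_\ga$.
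\end{proof}

We next study the double covers of the cross-sections in \eqref{eq:thin}.

\begin{lemma}\label{lem:filling}
Let $S^1\times S^2=W\cup E$, where $W$ is a solid torus of winding number $m$ and $E\not\cong R$. Let $\sigma$ be a slope such that $|H_1(W(\sigma))|=n\geq1$ is finite and $E(\sigma)$ has Heegaard genus at most one. Then $m\geq1$ and $|H_1(E(\sigma))|=nm^2$. If $m=1$, then $E$ is a solid torus. If $m,n\geq2$, then up to orientation $W(\sigma)=L(n,1)$ and $E(\sigma)=L(nm^2,nma+1)$ for some $a$ prime to $m$.
\end{lemma}

\begin{proof}
The slope $\sigma$ has distance $n$ from the meridian of $W$. If $E$ were reducible, it would be $E'\#(S^1\times S^2)$ for a knot exterior $E'\subset S^3$ with $E'(\sigma)=S^3$. Then $E\cong R$ by \cite{GL}. So $E$ is irreducible.

If $m=0$, then $b_1(E)=2$, so $E(\sigma)=S^1\times S^2$. This contradicts Theorem \ref{thm:surgery}(b) or (c). Thus $m\geq1$. Now $H_1(E)=\Z\oplus\Z/m$, with the meridian generating the torsion, so $|H_1(E(\sigma))|=nm^2$. The remaining assertions follow from Theorem \ref{thm:surgery}(a) and (c).
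\end{proof}

The following is a case of the linking form obstruction of Kawauchi and Kojima \cite{KK}.

\begin{lemma}\label{lem:odd}
If a connected sum $Y$ of lens spaces embeds in a $\Z/2$-homology 4-sphere, then $H_1(Y)$ has odd order.
\end{lemma}

\begin{proof}
The two sides of $Y$ are rational homology balls. By Mayer--Vietoris, the 2-primary part of $H_1(Y)$ is the direct sum of the kernels of its maps to the two sides, and the linking form $\lambda$ vanishes on each kernel. An element $x$ of order $2^e$ thus splits as $x_1+x_2$ with $2^ex_i=0$, so $\lambda(x,x)=2\lambda(x_1,x_2)$ is killed by $2^{e-1}$. This fails for a generator of the 2-primary homology of a lens space of even order.
\end{proof}

Let $Q$ be a sphere meeting a knot $L$ in two points. We say that $Q$ \emph{bisects} a band $b$ on $L$ if it meets $b$ in a single arc $s$ separating the two attaching ends. Then $Q$ cuts $L_b$ into two 2-string tangles $M$ and $M'$, and $L=J\#J'$, where $J$ and $J'$ are the closures of $M[s]$ and $M'[s]$. A disk $D$ bounded by $L$ is a \emph{product} over $Q$ if $(B^4,D)\cong(B,k)\times I$, with the two sides of $Q$ as the two ends. The next argument follows the approach of Bleiler and Eudave-Mu\~noz \cite{BE,EM}.

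\begin{lemma}\label{lem:composite}
Let $L$ be a sum of two non-trivial 2-bridge knots, and suppose $L_b=U_2$. If the summands have equal determinants, then $D(L,b)$ is a product over a decomposing sphere. Otherwise the summands are $T(2,n)$ and $K(nm^2,nma+1)$ up to mirror images, with $m,n\geq3$ odd and $\gcd(a,m)=1$.
\end{lemma}

\begin{proof}
Take the sphere $Q$ of Theorem \ref{thm:bands}(b). It cannot miss the band, since $U_2$ has no knotted summand. It cannot cross the band in an arc with both ends on $L$, since $L$ would then be a sum of two unknots. So $Q$ bisects $b$.

The torus $\wt Q$ compresses in $\wt M\cup\wt{M'}=S^1\times S^2$. Neither side is $R$, because each has a filling with finite homology. So we may assume that $\wt M$ is a solid torus. Apply Lemma \ref{lem:filling} with $\sigma=\wt s$ and $n=\det J\geq3$. Then $\det J'=nm^2$, and $m>1$ gives the second conclusion.

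If $m=1$, then $M$ and $M'$ are rational tangles of the same slope. Thus $(S^3,L_b)$ is the double of $(B,M)$, and $(B,M)\times I$ is a trivial disk system for $L_b$. Adding the band along $s$ gives $(B,M[s])\times I$, the usual half-spun disk \cite[\S5]{MZ}.
\end{proof}

For a sphere $Q$ as above, let $\psi$ be the diffeomorphism of $(S^3,L)$ that rotates a collar of $Q$ through one full turn about $L$ and is the identity elsewhere.

\begin{lemma}\label{lem:module}
Let $L$ be an oriented knot with $L_b=U_2$. Suppose $Q$ bisects $b$ and $M$ is rational. There is a polynomial $f\in\Lambda$ with $f(1)=\pm1$, depending only on the oriented link $U_2$ and its subtangle $M$, such that
\[ A(D(L,b))=\Lambda/(f\Delta_J),\qquad \Delta_{J'}(t)\doteq f(t)f(t^{-1})\Delta_J(t), \]
and $A(S(L;b,\psi^\ell b))=\Lambda/f\cdot(\Delta_J,\,t^\ell-1)$ for every $\ell$.
\end{lemma}

\begin{proof}
The groups of $M$ and $U_2$ are each free on two meridians, so both Alexander modules are $\Lambda$. Let the inclusion induce multiplication by $f$. Let $\rho$ be the boundary of a neighborhood of $s$ in $Q$. The groups of $J$, $J'$ and $D=D(L,b)$ are obtained from those of $M$, $M'$ and $U_2$ by killing $\rho$. So $\rho$ represents $\Delta_J$ in $A(M)$. It follows that $A(D)=\Lambda/(f\Delta_J)$, and that the image of $A(J)$ is generated by $f$. In particular $f(1)=\pm1$. The formula for $\Delta_{J'}$ is the Fox--Milnor factorization $\Delta_L(t)\doteq\Delta_D(t)\Delta_D(t^{-1})$ \cite{FM}.

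Because $M$ is rational, its group is generated by loops in $Q$. So the group of $M'$ maps onto that of $U_2$, and $A(J')$ maps onto $A(D)$. By Mayer--Vietoris, the module of $S(L;b,\psi^\ell b)$ is obtained from two copies of $A(D)$ by identifying the images of $A(L)=A(J)\oplus A(J')$ via $\psi^\ell$. A lift of $\psi$ acts as the identity on $A(J')$ and as $t^{\pm1}$ on $A(J)$. The summand $A(J')$ therefore identifies the two copies of $A(D)$, and the summand $A(J)$ imposes the relation $(t^\ell-1)f=0$.
\end{proof}

The last lemma is needed only for Theorem \ref{thm:standard}(a). Its first case is the fibering argument of Zeeman and Litherland \cite{Ze,Lit}.

\begin{lemma}\label{lem:deform}
A deform-spin $K$ of a non-trivial 2-bridge knot $J$ is unknotted if its group is cyclic.
\end{lemma}

\begin{proof}
Regard the monodromy $g$ as a diffeomorphism of the exterior $E$ of $J$ that fixes $\partial E$. Surgery on $K$ gives the manifold $N$ obtained from the mapping torus of $g$ by attaching $\partial E\times D^2$. Since $J$ is a torus knot or is hyperbolic, $g$ is freely isotopic to a periodic map $h$ acting on $\partial E$ by a translation, and $h$ is the identity in the torus knot case. On $\partial E$ we may take the isotopy to be linear, with total displacement $r\mu+r'\lambda$. Here $\mu,\lambda$ are the meridian and longitude, and $r,r'\in\Q$. The suspension of $h$ is a circle action that is linear on the boundary of the mapping torus, so it extends over $N$. Its orbits are non-zero in $H_1(N;\Q)$ exactly when $r\neq0$.

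\underline{Case 1:} $r\neq0$. Average a closed 1-form representing a generator of $H^1(N;\Z)$. The result is a non-zero constant on the generating vector field, so it defines a fibration of $N$ over $S^1$. The fiber is simply connected, so $N\cong S^1\times S^3$ by the theorems of Perelman and Cerf. The exterior of $K$ is the complement of a loop generating $\pi_1N$. It is therefore $S^1\times B^3$, and $K$ is unknotted.

\underline{Case 2:} $r=0$. We derive a contradiction. Now $h$ preserves each longitude. Extend $h$ over $S^3$, and let $J_0,\lambda_0$ be the images of $J,\lambda$ in the quotient. The space underlying $S^3/h$ is a lens space. Its fundamental group is $\langle h\rangle$ modulo the subgroup generated by elements with fixed points, and it is generated by $J_0$. The push-off $\lambda_0$ has linking number zero with $J_0$, so the linking form vanishes and this group is trivial. Hence $\langle h\rangle$ is generated by periods of $J$. A hyperbolic 2-bridge knot has no period other than two \cite{GLM}, so $h$ has order at most two.

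Killing the orbit class and $\lambda_0$ maps $\pi_1N$ onto the group of an orbifold $O$, whose underlying space is $0$-surgery on $J_0$. So this orbifold group is cyclic. By \cite{Ga}, $J_0$ is unknotted, and in particular $h\neq1$. The singular set of $O$ is the image $C$ of the axis of $h$. The orbifold group must be $\Z$, so the meridian of $C$ is trivial in it. By the orbifold theorem \cite{BLP}, $O$ contains a bad 2-suborbifold, which must be a sphere meeting $C$ once. The light bulb trick then shows that the exterior of $C$ in $S^1\times S^2$ is a solid torus. Thus $J_0$ has winding number one in the solid torus $S^3\setminus C$ and has a non-trivial solid torus surgery. By \cite{Ga2} it is a braid, hence the core. Its lift $J$ is then unknotted, a contradiction.
\end{proof}

\section{Theorems}

The first result holds for surfaces of any topological type.

\begin{thm}\label{thm:cross}
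Let $S\subset S^4$ have a 4-bridge trisection with a disjoint triple. Suppose that the trisection is not weakly reducible and that $S$ is not a split union of unknotted surfaces. Then $S$ has a cross-section that is a connected sum of two rational links, with one saddle below it and at most two saddles above it.
\end{thm}

\begin{proof}
All patch numbers are at most two by Theorem \ref{thm:known}(c). Choose labels as in Lemma \ref{lem:arrows}, so that $s_\ga$ is primitive for $T_\be$. By Lemma \ref{lem:first}(b), $T_\ga=(T_\be)_\upsilon$ for a set $\upsilon$ of two or three arcs that is dual to $T_\be$ and contains $s_\ga$. The spine determines the surface, so Theorem \ref{thm:known}(a) shows that $S$ is described by $(T_\al\cup\ol{T_\be},\upsilon)$. Attach the band along $s_\ga$ first. By \eqref{eq:thin}, the resulting level is $L_\al\#\ol{L_\be}$.
\end{proof}

\begin{thm}\label{thm:main}
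Let $K$ be a 2-knot that has a 4-bridge trisection with a disjoint triple. Then one of the following holds.
\begin{enumerate}
\item $K$ is ribbon, with fusion number at most one.
\item $K$ is a deform-spun 2-bridge knot.
\item $K$ is the union of two one-band ribbon disks for a non-trivial 2-bridge knot.
\item $K$ is the union of two one-band ribbon disks for $T(2,n)\#K(nm^2,nma+1)$, up to mirroring the summands, where $m,n\geq 3$ are odd and $\gcd(a,m)=1$.
\end{enumerate}
In cases (3) and (4), $\det K>1$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:known}(c) and (d), we may assume that the trisection is not weakly reducible and that its patch numbers are at most two. They sum to six, so all equal two. The proof of Theorem \ref{thm:cross} then gives
\[ K=S(L;b,b'),\qquad L=L_\al\#\ol{L_\be},\qquad L_b=L_{b'}=U_2, \]
where $b$ is the dual of the band along $s_\ga$. By Lemma \ref{lem:arrows} we can write $\{\al,\be\}=\{i,j\}$ with $M_{ij}$ rational.

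\underline{Case 1:} $\det L_i=0$. Then $\wt{s_\ga}$ is the meridian of $\wt{M_{ij}}$, so $s_\ga$ is a shadow of $M_{ij}$. The band along $s_\ga$ just splits a small circle off $U_2$, and $L=U_3$. Let $K'$ be the surface described by $(L,b')$. By Theorem \ref{thm:known}(a) it has the bridge trisection $(T_\al,(T_\be)_{s_\ga},T_\ga)$, which has a patch number equal to three. So $K'$ is a split union of unknotted surfaces.

Adding a tube to $K'$ along the core of $b$ inserts the saddle $b$ followed by its dual. The first of these cancels the minimum of the small circle, and what remains is $K$. So $K'$ is an unlink of two spheres, and (1) holds.

\underline{Case 2:} $\det L_i\neq0$. Lemma \ref{lem:filling}, applied to $\wt{M_{ij}}\cup\wt{M_{ji}}$, gives $\det L_j\neq0$. The double branched cover of $K$ is a $\Z/2$-homology sphere, so $\det L$ is odd by Lemma \ref{lem:odd}. Therefore $L$ is a knot, and both halves of $K$ are one-band ribbon disks.

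If both summands of $L$ are trivial, then $K$ is unknotted by Theorem \ref{thm:bands}(a). If exactly one is trivial, then (3) holds. If both are non-trivial and their determinants differ, then Lemma \ref{lem:composite} gives (4).

Suppose finally that both are non-trivial with equal determinants. By Lemma \ref{lem:composite}, each half of $K$ is a product over a decomposing sphere. A knot with exactly two prime summands has only one decomposing sphere up to isotopy of $(S^3,L)$, so we may assume that the two spheres agree. The two products $(B,k)\times I$ then glue along their ends to form the mapping torus of a diffeomorphism of $(B,k)$ fixing $\partial B$. Identifying their vertical sides amounts to filling in $(\partial B,\partial k)\times D^2$. This is (2).

For the last assertion, let $n=1$ in case (3). In both cases $H=H_1(\wt L)$ is $\Z/n\oplus\Z/nm^2$ with $m\geq3$. It maps onto the first homology of the double cover of each half, which has order $nm$. The two kernels $N,N'$ have order $nm$, and both contain the subgroup $nmH$ of order $m$. Hence $\det K=|H/(N+N')|\geq m$.
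\end{proof}

\begin{thm}\label{thm:standard}
\textup{(a)} A 2-knot with infinite cyclic group that has a 4-bridge trisection with a disjoint triple is smoothly unknotted.

\textup{(b)} A homotopy 4-sphere that has a genus-three trisection with a disjoint triple is diffeomorphic to $S^4$.
\end{thm}

\begin{proof}
(a) The determinant is $1$, so we are in case (1) or (2) of Theorem \ref{thm:main}. A ribbon 2-knot of fusion number at most one with cyclic group is unknotted \cite{Ma}. Lemma \ref{lem:deform} covers case (2).

(b) Call the manifold $X$ and the handlebodies $H_\al,H_\be,H_\ga$. By Theorem \ref{thm:known}(c) and (e), we may assume that each sector is $S^1\times B^3$, that the trisection is not weakly reducible, and that the curves $s_\al,s_\be,s_\ga$ are homologically independent. Cut $H_i$ along the disk bounded by $s_i$ and attach a 2-handle along $s_j$. The result $E_{ij}$ has torus boundary, and $E_{ij}\cup E_{ji}=S^1\times S^2$. Put $Y_i=E_{ij}(s_k)$.

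The proof of Lemma \ref{lem:arrows} applies with $E_{ij}$ and $Y_i$ in place of $\wt{M_{ij}}$ and $\wt{L_i}$. So we may assume that $\ga\to\be$ and that $Y_\al,Y_\be$ have Heegaard genus at most one. Destabilizing $H_\be\cup H_\ga$ along $s_\ga$ and applying Waldhausen's theorem gives a standard diagram that contains $s_\ga$. By \cite{GK}, $X$ is built from one sector by attaching a 2-handle along $s_\ga$, a 2-handle along a second curve $s'$, and another sector. Both handles have the surface framing. Cutting between them gives
\[ X=V\cup_YV',\qquad Y=Y_\al\#\ol{Y_\be}, \]
where each of $V,V'$ is $S^1\times B^3$ with one 2-handle. Write $\{\al,\be\}=\{i,j\}$ with $E_{ij}$ a solid torus.

Suppose $Y_i=S^1\times S^2$. Then $s_\ga$ bounds a disk in $E_{ij}$, so $V=(S^1\times B^3)\natural(S^2\times B^2)$. Thus $X$ is obtained by surgery on a loop in $X'=\natural^2(S^1\times B^3)\cup V'$. Replacing the curve of $H_\be$ dual to $s_\ga$ by $s_\ga$ gives a genus-three trisection of $X'$ with a sector of genus two. Since $\chi(X')=0$ and $H_1(X')$ is cyclic, Theorem \ref{thm:known}(c) gives $X'=S^1\times S^3$. The loop generates its fundamental group, so $X=S^4$.

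Otherwise $H_1(Y)$ is finite by Lemma \ref{lem:filling}, and of odd order by Lemma \ref{lem:odd}. Then $V$ and $V'$ are rational homology balls, with cyclic first homology of the same order $p$. So $H_1(Y)=H_1(V)\oplus H_1(V')=(\Z/p)^2$, and both $Y_\al$ and $Y_\be$ have order $p$. If $p=1$, then $V$ and $V'$ are balls by Theorem \ref{thm:surgery}(a), and $X=S^4$.

Let $p\geq3$. By Lemma \ref{lem:filling}, both $E_{\al\be}$ and $E_{\be\al}$ are solid tori. If the arrows we chose formed a cycle, then $\al$ is now the source of two arrows, and we start again with $\al$ in the role of $\ga$. So we may also assume that $\ga\to\al$.

The curve $s_\ga$ lies on a Heegaard torus of $S^1\times S^2$, so $V=Y_\al^\circ\times I$, where $Y_\al^\circ$ is $Y_\al$ minus a ball. Next, $H_\al[s_\ga]\cup H_\be[s_\ga]$ is a genus-two splitting of $Y$, and $s'$ lies on its splitting surface. The hyperelliptic involution therefore presents $V'$ as the double cover of a one-band ribbon disk. The curves $s_\al,s_\be$ descend to disjoint shadows, so the boundary of this disk is a sum of two 2-bridge knots of determinant $p$. By Lemma \ref{lem:composite}, $V'$ is also a punctured lens space times $I$.

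The reducing sphere of $Y$ is unique up to isotopy. Hence $X$ is obtained by surgery on a section of the mapping torus of an orientation-preserving diffeomorphism $g$ of $Y_\al$. On $\Z/p$ we have $g_*^2=1$, because $g$ preserves the linking form. Also $g_*-1$ is invertible, because $\pi_1X=1$. So $g_*=-1$, and by \cite{Bo} $g$ is isotopic to the covering involution over a 2-bridge knot $J$. All sections of the mapping torus are homotopic, since $g_*-1$ is onto, and so they are isotopic. One framing of the section gives $S^4$, fibered by the 2-twist-spin of $J$ \cite{Ze}. The other gives the Gluck twist on that 2-knot, which is also $S^4$ \cite{Go1}.
\end{proof}

We turn to existence. Ribbon 2-knots of fusion number one have weakly reducible 4-bridge trisections \cite{LM}, so all of family (1) occurs.

\begin{thm}\label{thm:examples}
Every twist-spun 2-bridge knot has a 4-bridge trisection with a disjoint triple. For each odd $n\geq3$, so does a 2-knot $K_n$ with Alexander module $\Z[t^{\pm1}]/(2t-1)(n,t+1)$. The knots $K_n$ are distinct, have bridge number four, and are neither ribbon nor deform-spun from any classical knot.
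\end{thm}

\begin{proof}
Let a curve $y$ divide a sphere with six marked points into disks $F_1,F_2$ with three marked points each. Each $\wt{F_i}$ is a punctured torus, and arcs in $F_i$ correspond to slopes on it. Choose arcs $u_i,v_i\subset F_i$. Let $T'_\al$ be the trivial tangle with shadows $u_1,u_2$, and let $T'_\be$ be the one with shadows $v_1,v_2$. In each ball $y$ bounds a disk meeting the tangle once. These disks form a sphere $Q$ that decomposes $L=T'_\al\cup\ol{T'_\be}$ as $J_1\#J_2$, where $\wt{J_i}$ has the Heegaard diagram $(u_i,v_i)$.

Let $e$ be an arc that crosses $y$ once and meets $v_1$ only in a common endpoint, and let $b$ be the band along $e$. The twist $\psi$ preserves both tangles and acts on the bridge sphere as a Dehn twist about $y$. So $\psi^\ell(e)$ also meets $v_1$ only in a common endpoint. Apply Lemma \ref{lem:build} with $s_\al=u_2$ and $s_\be=v_1$. It shows that if $L_b=U_2$, then $S(L;b,\psi^\ell b)$ has a 4-bridge trisection with a disjoint triple for every $\ell$.

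The sphere $Q$ bisects $b$ in an arc $s$ and cuts $L_b$ into tangles $M_1,M_2$. Let $\kappa_i$ be the slope of the lift of $e\cap F_i$. Then $\wt{M_i}$ is the exterior of the curve $\kappa_i$ on the Heegaard torus of $\wt{J_i}$. Its meridian is $\wt s$, and its surface framing is a lift $\phi$ of $y$. Since $\kappa_1$ meets $v_1$ once, $\wt{M_1}$ is a solid torus, so $M_1$ is rational. Its meridian is $u_1$, when $v_1$ and $\kappa_1$ are identified with $\wt s$ and $\phi$.

For the twist-spins, let $J_1$ be any 2-bridge knot, and take the arcs in $F_2$ to be the reflections in $y$ of those in $F_1$. Then $L_b$ is the double of $M_1$, so it is $U_2$ and $D(L,b)$ is a product. Thus $S(L;b,\psi^\ell b)$ is the $\ell$-twist-spin of $J_1$.

For $K_n$, choose slopes on $\wt{F_2}$ by
\[ \kappa_2=(1,0),\qquad u_2=(1,3),\qquad v_2=(1+3n,3). \]
Since $v_2=(1+3n)u_2-9n(0,1)$, we have $J_2=K(9n,3n+1)$ up to mirror image. The slope $v_2$ is the image of $u_2$ under $n$ Dehn twists about $\kappa_2$. Hence one of the two fillings $\wt s\pm n\phi$ of $\wt{M_2}$ has the Heegaard diagram $(u_2,u_2)$ and is $S^1\times S^2$. Take $u_1=v_1\pm n\kappa_1$, with the sign that makes this slope the meridian of $\wt{M_1}$. Then $J_1=T(2,\pm n)$ and $L_b=U_2$. Put
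\[ K_n=S(L;b,\psi^2b). \]

Since $\Delta_{J_1}(1)=\pm1$ and $\Delta_{J_1}(-1)=\pm n$, Lemma \ref{lem:module} gives $A(K_n)=\Lambda/f\cdot(n,t+1)$, where $\Delta_{J_2}(t)\doteq f(t)f(t^{-1})\Delta_{J_1}(t)$. The negative continued fraction expansion
\[ \frac{9n}{3n+1}=[\,2,\underbrace{-2,\dots,-2}_{n-1},-4\,]^- \]
has even entries. So $J_2$ has a triangular Seifert matrix whose diagonal entries are their halves, and $\Delta_{J_2}$ has degree $n+1$ and leading coefficient $\pm2$. As $\Delta_{J_1}$ is monic of degree $n-1$ and $f(1)=\pm1$, we get $f\doteq2t-1$ for a suitable orientation.

The Alexander polynomial of $K_n$ is $2t-1$, which is not symmetric, so $K_n$ is not deform-spun. The $\Z$-torsion of $A(K_n)$ is $\Lambda/(n,t+1)\cong\Z/n$, so $K_n$ is not ribbon and it determines $n$. Finally, 2-knots with at most three bridges are unknotted \cite{MZ}.
\end{proof}

A knotted sphere of bridge number four has a Morse function with two minima, two saddles and two maxima. Theorem \ref{thm:main} gives an obstruction that goes beyond this count.

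\begin{cor}
Infinitely many 2-knots have a Morse function with two minima, two saddles and two maxima, but have no 4-bridge trisection with a disjoint triple.
\end{cor}

\begin{proof}
For $j\geq1$ let $f=t^{2j}+t-1$. By Kinoshita's construction \cite{Ki}, some arc $\theta$ joining the components of $U_2$ is the core of a band giving a ribbon disk with module $\Lambda/(f)$. Let $M$ be the rational tangle in a neighborhood of $\theta$, with boundary sphere $Q$. Lemma \ref{lem:module}, applied with $J$ unknotted, shows that $f$ is the polynomial associated with $(U_2,M)$.

Push $\theta$ into $Q$, and replace it by an arc $s\subset Q$ with the same endpoints such that $M[s]$ closes to a trefoil. Let $L$ be obtained from $U_2$ by surgery on the band along $s$, and let $b$ be the dual band. The 2-knot $K=S(L;b,\psi^3b)$ has the required Morse function, and
\[ A(K)=\Lambda/f\cdot(t^2-t+1,\,t^3-1)=\Lambda/f\cdot(2,\,t^2+t+1). \]
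This module has $\Z$-torsion, its polynomial $f$ is not symmetric, and $\det K=|f(-1)|=1$. So $K$ lies in none of the four families of Theorem \ref{thm:main}. The polynomial $f$ determines $j$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AZ} R.~Aranda and A.~Zupan, \emph{Manifolds with weakly reducible genus-three trisections are standard}, arXiv:2503.04607.
\bibitem{BBL} K.~Baker, D.~Buck and A.~Lecuona, \emph{Some knots in $S^1\times S^2$ with lens space surgeries}, Comm. Anal. Geom. 24 (2016).
\bibitem{BE} S.~Bleiler and M.~Eudave-Mu\~noz, \emph{Composite ribbon number one knots have two-bridge summands}, Trans. Amer. Math. Soc. 321 (1990).
\bibitem{BLP} M.~Boileau, B.~Leeb and J.~Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. 162 (2005).
\bibitem{Bo} F.~Bonahon, \emph{Diff\'eotopies des espaces lenticulaires}, Topology 22 (1983).
\bibitem{BM} R.~Budney and A.~Mozgova, \emph{An obstruction to a knot being deform-spun via Alexander polynomials}, Proc. Amer. Math. Soc. 137 (2009).
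\bibitem{CG} A.~Casson and C.~Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987).
\bibitem{CGLS} M.~Culler, C.~Gordon, J.~Luecke and P.~Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987).
\bibitem{EM} M.~Eudave-Mu\~noz, \emph{Band sums of links which yield composite links. The cabling conjecture for strongly invertible knots}, Trans. Amer. Math. Soc. 330 (1992).
\bibitem{FM} R.~Fox and J.~Milnor, \emph{Singularities of 2-spheres in 4-space and cobordism of knots}, Osaka J. Math. 3 (1966).
\bibitem{Ga} D.~Gabai, \emph{Foliations and the topology of 3-manifolds III}, J. Differential Geom. 26 (1987).
\bibitem{Ga2} D.~Gabai, \emph{Surgery on knots in solid tori}, Topology 28 (1989).
\bibitem{GK} D.~Gay and R.~Kirby, \emph{Trisecting 4-manifolds}, Geom. Topol. 20 (2016).
\bibitem{Go1} C.~Gordon, \emph{Knots in the 4-sphere}, Comment. Math. Helv. 51 (1976).
\bibitem{Go2} C.~Gordon, \emph{On primitive sets of loops in the boundary of a handlebody}, Topology Appl. 27 (1987).
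\bibitem{GLM} C.~Gordon, R.~Litherland and K.~Murasugi, \emph{Signatures of covering links}, Canad. J. Math. 33 (1981).
\bibitem{GL} C.~Gordon and J.~Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).
\bibitem{JMMZ} J.~Joseph, J.~Meier, M.~Miller and A.~Zupan, \emph{Bridge trisections and Seifert solids}, Algebr. Geom. Topol.
\bibitem{KK} A.~Kawauchi and S.~Kojima, \emph{Algebraic classification of linking pairings on 3-manifolds}, Math. Ann. 253 (1980).
\bibitem{KT} P.~Kim and J.~Tollefson, \emph{Splitting involutions of nonprime 3-manifolds}, Michigan Math. J. 27 (1980).
\bibitem{Ki} S.~Kinoshita, \emph{On the Alexander polynomials of 2-spheres in a 4-sphere}, Ann. of Math. 74 (1961).
\bibitem{LM} S.~Lewis-Monkman, \emph{Weak reducibility for bridge trisections}, arXiv:2610.27382.
\bibitem{Lic} W.~B.~R.~Lickorish, \emph{Prime knots and tangles}, Trans. Amer. Math. Soc. 267 (1981).
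\bibitem{Lit} R.~Litherland, \emph{Deforming twist-spun knots}, Trans. Amer. Math. Soc. 250 (1979).
\bibitem{Ma} Y.~Marumoto, \emph{On ribbon 2-knots of 1-fusion}, Math. Sem. Notes Kobe Univ. 5 (1977).
\bibitem{Me} J.~Meier, \emph{Trisections and spun four-manifolds}, Math. Res. Lett. 25 (2018).
\bibitem{MSZ} J.~Meier, T.~Schirmer and A.~Zupan, \emph{Classification of trisections and the generalized property R conjecture}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{MZ} J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted surfaces in $S^4$}, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{MZ2} J.~Meier and A.~Zupan, \emph{Genus-two trisections are standard}, Geom. Topol. 21 (2017).
\bibitem{Sc} M.~Scharlemann, \emph{Smooth spheres in $\mathbb{R}^4$ with four critical points are standard}, Invent. Math. 79 (1985).
\bibitem{Ze} E.~C.~Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. 115 (1965).
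\end{thebibliography}

\end{document}
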